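# Do the pentaquark sum rules require a light resonance?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We re-examine the finite energy sum rule (FESR) determination $M_\Theta=(1513\pm114)$ MeV of Matheus and Narison and replace it by a bound. For any current and any order of the operator product expansion (OPE), the sum rule mass is stationary in the continuum threshold $t_c$ only where $M^2=t_c$ or where the OPE density vanishes. In a positive channel, the stationary value is a sharp lower bound on the mass. The published $S$-wave mass is a point of the first kind, at which spectral positivity fails. The published $P$-wave mass is a point of the second kind. We sum the factorized leading-order OPE of the scalar–pseudoscalar diquark current in closed form, which completes its positive invariant up to the last term, of dimension $D=14$. For every threshold, a state saturating these FESR has $M\ge M_*=(2.01\pm0.19)$ GeV, and $M_*>1.73$ GeV over the whole range of input errors. Finally, the same OPE, including its gluon and mixed condensates, is identically that of an explicit positive spectral function with no pole. No sum rule built on this OPE can therefore establish a pentaquark.

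## 1. INTRODUCTION

High-statistics experiments have not confirmed the $\Theta^+(1540)$ [1], yet QCD sum rules [2] have repeatedly returned a mass close to it. Sugiyama, Doi and Oka [3] obtained 1.5 GeV from Laplace sum rules (LSR). Matheus and Narison [4] showed that these LSR have no working window. They turned to FESR, and deduced from stability in $t_c$ an $S$-wave state at $(1513\pm114)$ MeV and a $P$-wave state at $(1.99\pm0.19)$ GeV.

Lee, Kochelev and Vento [5] extended the chirality-odd OPE to $D=13$ and found 1.75 GeV at a chosen threshold. A window was later recovered from differences of correlators [6,7], with the result $(1.68\pm0.22)$ GeV in [6]. The $O(\alpha_s)$ perturbative term is given in [8].

In this paper we determine what threshold stability measures, derive a threshold-independent mass bound, and construct a pole-free positive spectral function with the same OPE.

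## 2. THE PENTAQUARK CURRENT

We use the $I=0$, $J=1/2$ current of [3–5],

$$\eta=\epsilon^{abc}\epsilon^{def}\epsilon^{cfg}\,(u_a^TCd_b)(u_d^TC\gamma_5d_e)\,C\bar s_g^T .\tag{1}$$

Its correlator is $\hat qA+B$, with spectral functions $\rho_A$ and $\rho_B$. A state of mass $M$ and parity $\pm$ contributes $\lambda^2\delta(t-M^2)$ to $\rho_A$ and $\pm M\lambda^2\delta(t-M^2)$ to $\rho_B$. Physical spectral functions therefore obey

$$|\rho_B|\le\sqrt t\,\rho_A .\tag{2}$$

**Colour.** Label the diquarks (12) and (34), and the antiquark 5. Let $F_i$ be the colour generators, and let $P_k$ project the pair $(k5)$ on a singlet. We have $F_k\cdot F_5=\frac16-\frac32P_k$. In any overall singlet $\sum_kF_k\cdot F_5=-\frac43$, so that

$$P_1+P_2+P_3+P_4=\tfrac43 .\tag{3}$$

In the colour state of (1), symmetry gives $\langle P_k\rangle=\frac13$. Using also $\sum_{j\ne2}F_2\cdot F_j=-\frac43$, we get

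$$\langle F_1\cdot F_2\rangle=-\tfrac23,\qquad\langle F_2\cdot F_3\rangle=-\tfrac16,\qquad\langle F_k\cdot F_5\rangle=-\tfrac13 .\tag{4}$$

The colour transposition $X_{23}=\frac13+2F_2\cdot F_3$ thus has $\langle X_{23}\rangle=0$ and $\langle X_{23}F_2\cdot F_3\rangle=\frac12$.

**Dirac structure.** Split each Dirac index into a spin $\boldsymbol\sigma$ and the eigenvalue $\zeta=\pm1$ of $\gamma_0$. Both diquarks have spin and isospin zero. The scalar one is $(++)+(--)$ and the pseudoscalar one is $(+-)+(-+)$. The four-quark state therefore has two components, with one or with three quarks of $\zeta=-1$. They are interchanged by $q\to\gamma_5q$ and have equal norms.

In the chiral basis, colour antisymmetry leaves only the product of a left-handed and a right-handed diquark. The operator $\zeta_i$ reverses the chirality of quark $i$.

For colour operators $Y_{ij}$ that are covariant under permutations, define in the normalized antisymmetric state

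$$h=\Big\langle\sum_{i<j\le4}Y_{ij}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\Big\rangle,\qquad h'=\Big\langle\sum_{i<j\le4}\zeta_i\zeta_j\,Y_{ij}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\Big\rangle .$$

In $h$ chirality is conserved, so there is no Pauli exchange and only the two spin-zero pairs contribute. In $h'$ only the four pairs joining different diquarks contribute, each through a Pauli exchange. The exchange gives a sign $-1$, an isospin factor $\frac12$ and a spin factor $\frac32$. Hence

$$h=-6\langle Y_{12}\rangle,\qquad h'=-3\langle X_{23}Y_{23}\rangle .\tag{5}$$

For $Y_{ij}=F_i\cdot F_j$ this gives $h=4$ and $h'=-\frac32$.

## 3. THE QCD SPECTRAL FUNCTIONS

We work in the usual approximation, and in what follows "the OPE" refers to it:

- Radiative corrections and $m_{u,d}$ are neglected.
- We keep first order in $m_s$ and in $\langle\alpha_sG^2\rangle$.
- Condensates are factorized with the standard propagator, in which a line exchanges at most one soft gluon with the other lines.

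There is no truncation in dimension. The inputs are those of [4].

| Parameter | Value |
|---|---|
| $m_s$ | $(111\pm22)$ MeV |
| $(-\langle\bar qq\rangle)^{1/3}$ | $(243\pm14)$ MeV |
| $\langle\bar ss\rangle/\langle\bar qq\rangle$ | $0.8\pm0.1$ |
| $\langle\alpha_sG^2\rangle$ | $(0.07\pm0.01)$ GeV$^4$ |
| $M_0^2$ | $(0.8\pm0.1)$ GeV$^2$ |

*Table 1. QCD inputs. Numbers below are in powers of GeV unless stated.*

Define

$$\beta=-\tfrac{\pi^2}{6}\langle\bar qq\rangle,\quad\beta_s=-\tfrac{\pi^2}{6}\langle\bar ss\rangle,\quad\gamma=\tfrac{\pi}{96}\langle\alpha_sG^2\rangle,\quad\mu=\tfrac14m_s\beta_s .$$

Take a Euclidean separation $r$ along the time axis, and multiply propagators and fermionic correlators by $\gamma_0$. The colour-diagonal propagators are $a+\zeta b$ for $u,d$ and $a_s+\zeta b_s$ for $s$, with

$$a=\frac1{2\pi^2r^3},\qquad b=a\beta r^3\phi,\qquad\phi=1-\frac{M_0^2r^2}{16}+\frac{\gamma r^4}{6},$$

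$$a_s=a\Big[1-\mu r^4\Big(1-\frac{M_0^2r^2}{24}\Big)\Big],\qquad b_s=a\Big[\frac{m_sr}{2}+\beta_sr^3\phi\Big].$$

In the fixed-point gauge, the one-gluon term of a light line is $\frac14ar^2gF^A\,\boldsymbol\sigma\cdot\mathbf B^A$ up to a sign, and $\langle g^2B_k^AB_l^B\rangle=4\gamma\,\delta^{AB}\delta_{kl}$. A mixed condensate absorbs this gluon with a factor proportional to $\zeta\boldsymbol\sigma$. An exchange between light lines $i,j$ therefore replaces their propagators by

$$F_i\cdot F_j\;\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\,[\,v+(\zeta_i+\zeta_j)v'\,],\qquad v=\tfrac14\gamma r^4a^2 .\tag{6}$$

Here $v'\propto M_0^2\langle\bar qq\rangle$; its value will not be needed. An exchange with the $\bar s$ line is linear in the $\bar s$ spin, which is the free index of $\eta$. It vanishes by rotational invariance.

In the component with one $\zeta=-1$, the $(++)$ pairs carry the weight $\frac12(h+h')$ and the $(+-)$ pairs the weight $\frac12(h-h')$. With $S_\pm=a\pm b$, the four light lines give

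$$S_+^3S_-+\tfrac12(h+h')(v+2v')S_+S_-+\tfrac12(h-h')\,vS_+^2 .$$

The other component follows from $b\to-b$, $v'\to-v'$. Their average is

$$a^4-b^4+v\,(ha^2-h'b^2).\tag{7}$$

Two simultaneous exchanges give $v(v\pm2v')$, whose average is of second order in $\gamma$. Each free diquark contributes $8a^2$, and the remaining colour sum is 6. We obtain the closed form

$$\boxed{\;\Pi=384\,\big[a^4-b^4+v\,(4a^2+\tfrac32b^2)\big]\,(a_s+\zeta b_s).\;}\tag{8}$$

The spectral density of $(x^2)^{-k}$ is $\pi^2(t/4)^{k-2}/[\Gamma(k)\Gamma(k-1)]$, and the $\hat x$ terms follow by differentiation. Put $K=7!\,5!$ and $N=1/(2^{16}\cdot1575\,\pi^8)=1.021\times10^{-12}$. A term $r^D$ in $\Pi/(384a^5)$ then contributes

$$N\,\frac{2^DK}{\lfloor7-D/2\rfloor!}\,\frac{t^n}{n!},\qquad n=\Big\lfloor\frac{11-D}{2}\Big\rfloor,$$

to $\rho_A$ for even $D$ and to $\rho_B$ for odd $D$. For $n=-1$ and $-2$, $t^n/n!$ stands for $\delta(t)$ and $\delta'(t)$. Terms with $D\ge15$ are polynomials in $x$ and do not contribute. The complete chirality-even density is

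$$\rho_A/N=t^5+c_4t^3+c_6t^2+c_8t+c_{10}+c_{12}\,\delta(t)+c_{14}\,\delta'(t),\tag{9}$$

with the following coefficients and central values:

$$\begin{aligned}
c_4&=13440\,(\gamma-\mu)&&=23.75,\\
c_6&=33600\,\mu M_0^2&&=14.08,\\
c_8&=-\tfrac{128}{3}K\gamma\mu&&=-30.97,\\
c_{10}&=2^9K\gamma\,\big(\tfrac38\beta^2+\tfrac1{24}\mu M_0^2\big)&&=160.6,\\
c_{12}&=-2^{12}K\big(\beta^4+\tfrac3{64}\gamma\beta^2M_0^2\big)&&=-887.4,\\
c_{14}&=2^{14}K\big[\tfrac14\beta^4M_0^2+\tfrac38\gamma\beta^2\big(\tfrac1{256}M_0^4-\mu\big)\big]&&=624.4 .
\end{aligned}$$

- Eq. (8) reproduces the $D\le6$ terms of $A$ in [3,4], and all the $D\le9$ terms of $B$ in the FESR of [4].
- It reproduces the $D=11$ term of $B$ in [5], which checks $h'=-\frac32$.
- The three $D=13$ terms of [5] have the same ratios as ours but half the normalization. Ours is fixed by the Fourier transform $4\pi^2/Q^2$ of $1/x^2$. Ref. [5] also differs in two gluonic terms of $b_s$. None of these differences affects $A$.

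## 4. THE MEANING OF THRESHOLD STABILITY

This section applies to any current and any order of the OPE. Let $\rho$ be the OPE density, continuous for $t>0$, and let $w(t)>0$ be a weight. The choice $w=t^n$ gives the FESR, and $w=e^{-t\tau}$ gives the LSR. Define

$$\mathcal M_n(t_c)=\int_0^{t_c}dt\;t^n\,w\,\rho,\qquad R=\frac{\mathcal M_1}{\mathcal M_0},\qquad\Phi=t_c\mathcal M_0-\mathcal M_1 .$$

The $\delta$-terms contribute constants to $\mathcal M_n$. Duality equates $\mathcal M_n$ to the hadronic moments below $t_c$, and $R$ is the usual estimate of $M^2$. Since $\Phi'=\mathcal M_0$ and $\Phi''=w\rho$,

$$R=t_c-\frac{\Phi}{\Phi'},\qquad\frac{dR}{dt_c}=\frac{\Phi\,\Phi''}{\Phi'^{\,2}} .\tag{10}$$

Thus $R$ is one step of Newton's method for the equation $\Phi=0$. Such a map is stationary at every simple root, whatever the origin of $\Phi$.

**Result 1.** *Where $\mathcal M_0\ne0$, the mass estimate is stationary in $t_c$ if and only if $R=t_c$ or $\rho(t_c)=0$.*

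This is immediate from (10). In a positive channel one can say more. Call $t_c$ *admissible* if some nonzero positive measure on $[0,t_c]$ has the moments $\mathcal M_0$ and $\mathcal M_1$.

**Result 2.** *Suppose that $\rho>0$ for $t>0$, that $\Phi$ is negative somewhere, and that $t_*=\sup\{t:\Phi(t)<0\}$ is finite. Then the admissible thresholds are exactly $t_c\ge t_*$, and*

$$t_*\le R(t_c)\le t_c ,\tag{11}$$

*with equality only at $t_c=t_*$. This is the only admissible stationary point. For $u<t_c$, states with $t\le u$ carry at most a fraction $\Phi/[(t_c-u)\Phi']$ of $\mathcal M_0$.*

*Proof.* If $t_c$ is admissible, then $\Phi'(t_c)>0$ and $\Phi(t_c)\ge0$, so $R\le t_c$. The convex function $\Phi$ lies above its tangent at $t_c$, and this tangent is nonnegative for $t\ge R$. Hence $t_*\le R$.

Conversely, $\Phi(t_*)=0$, and convexity gives $\Phi'(t_*)>0$. For $t_c>t_*$ both $\Phi$ and $\Phi'$ are then positive, so (10) gives $dR/dt_c>0$ and $t_*<R<t_c$. For every $t_c\ge t_*$, a single pole at $R(t_c)$ reproduces the two moments.

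Finally, $\Phi$ is the integral of $t_c-t\ge0$ against the measure, and $t_c-t\ge t_c-u$ for $t\le u$. ∎

- Even if the true spectrum is exactly one pole below a continuum, the stationary value lies strictly below the pole mass. It is the smallest mass compatible with the two sum rules.
- The zeros of $\rho$ are fixed by the logarithmic terms of the OPE, which do not change when a pole is added or removed. For a difference $\rho_1-\xi\rho_2$, as in [6,7], the choice $\xi=\rho_1(t_c)/\rho_2(t_c)$ produces stability at any prescribed threshold. Threshold stability of this kind is no evidence for a pole.
- Wei et al. [9] noted that a FESR built on a density of fixed sign, without $\delta$-terms, has no stable threshold. Positivity has been used to restrict thresholds in [10], and spectral weights recently in [11]. Result 2 identifies the stability point with the positivity bound.

## 5. FINITE ENERGY SUM RULES

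### The chirality-odd sum rule: $S$-wave

In units of $|\langle\bar ss\rangle|/(368640\pi^6)$, the density used in [4] is

$$\rho_B=0.02449\,t^5+t^4-3.461\,t^3+\kappa\,(10.26\,t^2-10.56\,t).$$

For the $D=7,9$ terms, Ref. [4] sets $\langle\bar ss\rangle=\langle\bar dd\rangle$ and allows a factor 2 for violation of factorization. This means $\kappa=2.5$, and then

$$\Phi/t_c^3=0.000583\,t_c^4+0.03333\,t_c^3-0.1731\,t_c^2+2.138\,t_c-4.398 .$$

The right side increases for $t_c>0$ and vanishes at $t_c=2.287$ GeV$^2$, where $\sqrt{t_c}=1512$ MeV. These are the threshold and the mass reported in [4]. The resonance sits exactly at its own continuum threshold.

At this point $\mathcal M_0^B=7.3\times10^{-10}$, while (2) requires $|\mathcal M_0^B|\le\sqrt{t_c}\,\mathcal M_0^A$. With the $D\le6$ terms of $A$ given in [4], the right side is only $3.7\times10^{-10}$. With the complete density (9), $\mathcal M_0^A=-359N$ is negative. No physical spectrum has these moments.

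The other stability point of [4], obtained at $D\le5$ ($\kappa=0$), is the zero of $\rho_B$ at $t_c=3.21$ GeV$^2$. For $m_s=0$ it gives $M^2=\frac{10}{3}M_0^2$.

### The chirality-odd sum rule: $P$-wave

The $P$-wave moments of [4] correspond to

$$\rho_B\propto t^4\,(0.0175\,t^2+t-6.05).$$

This density vanishes at $t_c=5.52$ GeV$^2$, where $\sqrt R=1.99$ GeV. These are again the published values. For $m_s=0$ one finds $M^2=\frac{75}{14}M_0^2$. This mass only records where the $D=3$ and $D=5$ terms cancel.

### The chirality-even sum rule

Ref. [4] discarded $A$ because it shows no stability at $D\le6$. However, $D=12$ and $D=14$ are precisely the power corrections that enter its first two moments. With $w=1$, Eq. (9) gives

$$\frac{\Phi}{N}=\frac{t_c^7}{42}+\frac{c_4t_c^5}{20}+\frac{c_6t_c^4}{12}+\frac{c_8t_c^3}{6}+\frac{c_{10}t_c^2}{2}+c_{12}t_c+c_{14}.\tag{12}$$

Throughout the ranges of Table 1 we have $\gamma>\mu$ and $\gamma\mu<\frac3{128}\beta^2M_0^2$. These imply $c_4>0$ and $c_8^2<4c_6c_{10}$. Hence $\rho_A>0$ for $t>0$, and Result 2 applies.

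**Result 3.** *Assume the OPE (9) and the two FESR, at any threshold. The mean squared mass of the states below $t_c$ is then at least $M_*^2=t_*$, with*

$$M_*=(2.01\pm0.19)\ \mathrm{GeV}.\tag{13}$$

*For all inputs within the ranges of Table 1, $M_*>1.73$ GeV. For central inputs, states at or below 1540 MeV carry less than one third of $\mathcal M_0^A$.*

*Proof.* For central inputs, $\Phi(4)=-65N$ and $\Phi'(4)=2010N$, which give $t_*=4.03$ GeV$^2$. The two extreme values of $\langle\bar qq\rangle$ give $M_*=1.83$ and $2.19$ GeV. The gluon condensate contributes $\pm0.04$ GeV to the error, and the other inputs about $\pm0.01$ GeV.

For the uniform bound, set $t_c=3$ in (12). The terms proportional to $\mu$ have a negative sum throughout Table 1. Taking the least favourable $M_0^2$ in each remaining term gives

$$\Phi(3)/N\le52.1+163296\,\gamma+2.86\times10^8\,\gamma\beta^2-5.20\times10^9\,\beta^4 .$$

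In the allowed range, the right side increases with $\gamma$ and decreases with $\beta^2$. At the extreme values $\gamma=2.618\times10^{-3}$ and $\beta^2=3.902\times10^{-4}$ it equals $-20$. Hence $t_*>3$ GeV$^2$.

For the last statement, put $u=1.54^2$ and $H=(t_c-u)\Phi'-3\Phi$. Then

$$H'=(t_c-u)\rho_A-2\Phi',\qquad H''=(t_c-u)\rho_A'-\rho_A,\qquad H'''=(t_c-u)\rho_A'' .$$

At $t_c=4$ we have $\rho_A=2806N$ and $\rho_A'=2502N$, so $(H,H',H'')\simeq(3470,\,550,\,1270)N$. Since $H'''>0$ for $t_c\ge4$, $H$ is positive at every admissible threshold. Result 2 gives the claim. ∎

- Eq. (13) is the value selected by the stability criterion of [4] once it is applied to the positive invariant with its complete OPE. It is a bound, and does not predict a 2 GeV resonance.
- The bound is driven by the eight-quark condensate, so we test that input. Multiplying the $\beta^4$ terms by $k$ gives $\Phi(u)/N=247-1208k$ for central inputs. Saturation by a $\Theta(1540)$ would need $k<0.21$. Tripling the perturbative term, which is roughly the effect of its radiative correction [8], adds only 20 to the constant 247.
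- Including $\mathcal M_0^B$ never forces a light state. Positivity requires $(\mathcal M_0^B)^2\le\mathcal M_0^A\mathcal M_1^A$. When this holds at an admissible threshold, two states of opposite parity at $\sqrt R\ge M_*$, with residues $\frac12(\mathcal M_0^A\pm\mathcal M_0^B/\sqrt R)$, reproduce all three moments.

## 6. A POLE-FREE SPECTRAL FUNCTION WITH THE SAME OPE

We now treat all moments and all weights at once. Kondo, Morimatsu and Nishikawa [12] pointed out that pentaquark correlators contain a product of baryon and meson correlators. They subtracted it and kept the remainder as the signal; see also [13]. Lucha, Melikhov and Sazdjian [14] argued that low-order diagrams cannot support tetraquark poles. Here we reproduce the whole OPE, quark exchange included, with positive weights.

Write any derivative-free $qqqq\bar s$ current ($q=u,d$) as $T\,qqqq\,s^c$, with $s^c=C\bar s^T$ and $T$ antisymmetric in the four light quarks. In two independent copies of QCD, define

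$$\tilde\eta=\sqrt{12}\,(P_4T)\,[qqq]^{(1)}\,[q\,s^c]^{(2)} .$$

Each bracket is a colour singlet. Since $P_4$ acts only on colour, $\tilde\eta$ has the spin and isospin of the original current.

**Lemma.** *The OPE terms without gluon exchange between quark lines are the same for these currents and for their partners $\tilde\eta$. This includes off-diagonal correlators.*

*Proof.* The product $\mathcal S$ of colour-diagonal propagators commutes with the $P_k$ and with permutations of the light quarks. For two tensors $T$ and $U$, Wick's theorem gives $4!\,\langle T|\mathcal S|U\rangle$ in QCD, and $12\cdot3!\,\langle T|P_4\mathcal S|U\rangle$ in the doubled theory. By antisymmetry, $P_4$ can be replaced by $\frac14\sum_kP_k$, which equals $\frac13$ by (3). The two expressions agree. ∎

For the current (1), we can include gluon exchange as well. In $\tilde\eta$, two light quarks interact only inside the baryon, where their colour factor is $-\frac23$. The same averaging therefore replaces $F_i\cdot F_j$ by

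$$Y_{ij}=-\tfrac12(P_k+P_l),\qquad\{i,j,k,l\}=\{1,2,3,4\}.$$

Since $X_{23}P_1=-P_1$ and $X_{23}P_4=-P_4$, Eq. (5) gives $h=2$ and $h'=-1$. Exchanges with $\bar s$ vanish as before. By (7),

$$\tilde\Pi=384\,[a^4-b^4+v(2a^2+b^2)]\,(a_s+\zeta b_s).$$

Consider also the hyperon current $\epsilon^{abc}(u_a^TC\gamma_5d_b)s_c$ and the scalar current $\bar ud$. The factor $F\cdot F\,\boldsymbol\sigma\cdot\boldsymbol\sigma$ in (6) is 2 for the diquark and 4 for the meson. The $v'$ terms cancel in both, so

$$\Pi_\Lambda=24\,(a^2+b^2+2v)(a_s+\zeta b_s),\qquad\Pi_S=12\,(a^2-b^2+4v).$$

To first order in $v$, their product is $288\,[a^4-b^4+v(6a^2+2b^2)](a_s+\zeta b_s)$. Comparison with (8) gives

$$\boxed{\;\Pi=\tfrac12\,\tilde\Pi+\tfrac23\,\Pi_\Lambda\,\Pi_S .\;}\tag{14}$$

**Result 4.** *There is a spin-$\frac12$ correlator whose spectral functions satisfy (2), vanish below $(m_N+m_K)^2$ and have no pole, and whose OPE is (8) in every dimension. The agreement is an identity in the condensates.*

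*Proof.* Insert the exact QCD baryon and meson correlators on the right side of (14). The OPE of this function is (8), by the calculation above.

Each term is the two-point function of a spin-$\frac12$ field in a product of two unitary theories, and its weight is positive. This gives (2).

Each spectral function is a convolution of a baryon spectrum and a meson spectrum. It is therefore a superposition of two-body phase-space factors and contains no $\delta$-function.

The first term starts at $m_N+m_K$. The current $\bar ud$ has odd $G$-parity and cannot create a single pion, so the second term starts at or above $m_\Lambda+3m_\pi>m_N+m_K$. ∎

- The comparison system consists of hadrons that do not interact with each other. Any LSR or FESR built on (8) gives the same curves for it as for QCD, including any plateau or sum rule window.
- Eq. (14) also holds at $O(\alpha_s)$ for the perturbative, $m_s$ and $\langle\bar ss\rangle$ terms, in a regularization that preserves the four-dimensional Dirac algebra. There the light quarks conserve chirality, so there is no Pauli exchange, and only the three colour averages (4) enter. They are $(-\frac13,-\frac13,-\frac13)$ for $\tilde\eta$ and $(-1,0,-\frac13)$ for $\Pi_\Lambda\Pi_S$. Their mean is (4).
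- By the Lemma, the conclusion of Result 4 holds for every derivative-free current when gluon exchange between lines is omitted. This covers the corresponding terms of the difference sum rules [6,7], but not their gluon-exchange terms.

## 7. SUMMARY AND CONCLUSIONS

- Threshold stability occurs only at $M^2=t_c$ or at a zero of the OPE density. The masses 1513 MeV and 1.99 GeV of [4] are one example of each, and the first violates spectral positivity.
- In a positive channel, the stable value is a sharp lower bound. With the closed form (8), the bound for the diquark current is $(2.01\pm0.19)$ GeV. It exceeds 1.73 GeV for all inputs of Table 1, so a $\Theta(1540)$ cannot saturate these FESR at any threshold.
- The same OPE is realized by a positive spectral function without a pole. Its inability to establish a pentaquark therefore extends from the LSR examined in [4] to all sum rules built on it.
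- Results 1 and 2 do not depend on the approximation used for the OPE. Results 3 and 4 concern the current (1) in the approximation of Section 3, without direct instantons, and Result 3 also assumes the duality on which the FESR rest. They do not exclude a narrow state that couples weakly to this current.
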